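\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{main}{Main result}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\bA}{\overline{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\widehat{\mathrm{HH}}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}

\title[A double derivation and the BV structure on complete cohomology]
{A double derivation and the Batalin-Vilkovisky structure on the complete cohomology ring of a Frobenius algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Itagaki, Sanada and Usui that the complete cohomology ring of a Frobenius algebra with diagonalizable Nakayama automorphism is a Batalin-Vilkovisky algebra. The differential is obtained by rotating a double derivation, and its defining identity is proved in all degrees at once.
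\end{abstract}

\maketitle

\section*{Introduction}

In 1963, Gerstenhaber \cite{Ger} showed that the Hochschild cohomology ring of an algebra carries a Lie bracket which acts by derivations. For some algebras this bracket is generated by a single operator, a \emph{Batalin-Vilkovisky (BV) differential}. Tradler \cite{Tra} and Menichi \cite{Men} proved this for symmetric algebras. Lambre, Zhou and Zimmermann \cite{LZZ} and Volkov \cite{Vol} proved it for Frobenius algebras whose Nakayama automorphism is \emph{semisimple}, that is, diagonalizable over the algebraic closure of the ground field.

The cohomology of a Frobenius algebra $A$ extends to negative degrees. The resulting \emph{complete cohomology} $\HH^{\bullet}(A)$ goes back to Nakayama \cite{Nak}, and Sanada \cite{San} studied its cup product. Wang \cite{Wang} described the product by explicit formulas, constructed a Gerstenhaber bracket, and found a BV differential when $A$ is symmetric; see \cite{RW} for the differential graded (dg) case. Itagaki, Sanada and Usui \cite[Theorem 4.5 and Corollary 4.7]{ISU} then obtained the following result. Our purpose is to give a simpler proof of it.

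\begin{main}
Let $A$ be a finite dimensional Frobenius algebra whose Nakayama automorphism is diagonalizable or, more generally, semisimple. Then $\HH^{\bullet}(A)$ is a BV algebra. Its differential is that of Lambre, Zhou and Zimmermann in positive degrees, zero in degree $0$, and $(-1)^r$ times the twisted Connes operator in degree $r<0$ (see Theorem \ref{thm}).
\end{main}

The proof in \cite{ISU} compares the bracket defined by this operator with Wang's bracket. It distinguishes five cases according to the degrees, and rests on Wang's theorem that his bracket is a Gerstenhaber bracket and on the theorem of \cite{LZZ}. We use neither theorem. From the theory of complete cohomology we take only the definition of the graded commutative ring $\HH^{\bullet}(A)$.

We realize this ring as the cohomology of the centralizer of $R\cong A^{\rm op}$ in a dg algebra $T$. There is a derivation $h:T\to T\otimes_RT$ with
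\[
(dh+hd)(t)=1\otimes t-t\otimes 1 .
\]
Applying $h$, interchanging the two factors and multiplying them gives an operator $\Delta$. Both halves of the BV differential are restrictions of $\Delta$, signs included. The BV identity follows by applying one observation, Lemma \ref{key}, to two explicit cocycles.

Several ingredients have earlier sources. Adjoining an element $\ep$ with $d\ep=1$ is Drinfeld's device \cite{Dri}, and our embedding of Hochschild chains is modelled on Wang's \cite{Wang}. Interchanging and multiplying the two outputs of a double derivation is familiar from \cite{CEG}, and Ginzburg and Schedler \cite{GS1,GS2} relate double derivations to BV operators and cyclic homology. The map $h$ is dual in spirit to the homotopy from which Negron and Witherspoon \cite{NW} build the Gerstenhaber bracket. Splitting $\Delta(xy)$ into two halves, each compared with a circle product, is Tradler's strategy \cite{Tra}. The passage to invariants of the Nakayama automorphism follows \cite{KK,LZZ}.

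The paper is arranged as follows. Section \ref{s1} fixes notation. In Section \ref{s2} we construct $T$ and $h$. In Section \ref{s3} we define $\Delta$ and compute it. Section \ref{s4} contains the main theorem and its proof, and Section \ref{s5} gives an example.

\section{Preliminaries}\label{s1}

Let $k$ be a field, and write $\otimes=\otimes_k$ and $\Hom=\Hom_k$. For an algebra $B$ we put $\overline B=B/k1$.

\subsection{Frobenius algebras and the complete complex}

Throughout, $A$ is a finite dimensional Frobenius algebra with non-degenerate form $\langle a,b\rangle=\lambda(ab)$. Its Nakayama automorphism $\nu$ is defined by $\lambda(ab)=\lambda(b\nu(a))$; in particular $\lambda\nu=\lambda$. Choose bases $(u_i)$ and $(v_i)$ with $\lambda(v_iu_j)=\delta_{ij}$, so that $c=\sum_i\lambda(cu_i)v_i$ for all $c\in A$. Then
\begin{equation}\label{cas}
\begin{gathered}
\sum au_i\otimes v_i=\sum u_i\otimes v_ia,\qquad
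\sum u_i\nu(a)\otimes v_i=\sum u_i\otimes av_i,\\
\sum\nu(u_i)\otimes\nu(v_i)=\sum u_i\otimes v_i,
\end{gathered}
\end{equation}
as one sees by applying $\lambda(c\,-)$ to the first factors.

We write $a_{i,j}$ for $\overline a_i\otimes\cdots\otimes\overline a_j$ and $\nu a_{i,j}$ for $\overline{\nu(a_i)}\otimes\cdots\otimes\overline{\nu(a_j)}$, and we omit the bars from now on. The \emph{complete complex} $\D$ has terms
\[
\D^r=\Hom(\bA^{\otimes r},A)\quad(r\ge0),\qquad
\D^{-p-1}=A\otimes\bA^{\otimes p}\quad(p\ge0).
\]
Its differential is the Hochschild coboundary in degrees $\geq0$, the map $a\mapsto\sum u_iav_i$ in degree $-1$, and
\begin{align*}
\partial(a_0\otimes a_{1,p})={}&a_0\nu^{-1}(a_1)\otimes a_{2,p}
+\sum_{i=1}^{p-1}(-1)^ia_0\otimes a_{1,i-1}\otimes a_ia_{i+1}\otimes a_{i+2,p}\\
&+(-1)^pa_pa_0\otimes a_{1,p-1}
\end{align*}
in lower degrees. Its cohomology is $\HH^{\bullet}(A)$.

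The ring structure is Wang's $\star$-product \cite[Section 6]{Wang}, which we take in the form of \cite[Section 2]{ISU}. It is graded commutative on cohomology, and is therefore determined by the following formulas. For cochains $f\in\D^m$, $g\in\D^n$ with $m,n\ge0$ and chains $\alpha=a_0\otimes a_{1,p}$, $\beta=b_0\otimes b_{1,q}$,
\begin{align*}
(f\star g)(a_{1,m+n})&=f(a_{1,m})g(a_{m+1,m+n}),\\
\alpha\star\beta&=\textstyle\sum_i v_ib_0\otimes b_{1,q}\otimes u_i\nu(a_0)\otimes a_{1,p},\\
f\star\alpha&=f(a_{p-m+1,p})a_0\otimes a_{1,p-m}&&(m\le p),\\
(f\star\alpha)(b_{1,m-p-1})&=\textstyle\sum_i f(b_{1,m-p-1}\otimes u_i\nu(a_0)\otimes a_{1,p})v_i&&(m>p).
\end{align*}

Let $\sigma$ act on cochains by $\sigma(f)(a_{1,r})=\nu^{-1}f(\nu a_{1,r})$, and on chains by applying $\nu^{-1}$ to every factor. By \eqref{cas}, it respects the differential and $\star$. We write $\D_{(1)}$ for the subcomplex fixed by $\sigma$ and $\HH^{\bullet}_{(1)}(A)$ for its cohomology. For diagonalizable $\nu$ these are the objects so denoted in \cite{ISU}.

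\subsection{BV algebras}

\begin{defi}
A \emph{BV algebra} is a graded commutative algebra with an operator $\Delta$ of degree $-1$ such that $\Delta^2=0$, $\Delta(1)=0$ and
\begin{align*}
\Delta(xyz)={}&\Delta(xy)z+(-1)^{|x|}x\Delta(yz)+(-1)^{(|x|-1)|y|}y\Delta(xz)\\
&-\Delta(x)yz-(-1)^{|x|}x\Delta(y)z-(-1)^{|x|+|y|}xy\Delta(z).
\end{align*}
\end{defi}

Put $\Phi_x(y)=\Delta(xy)-\Delta(x)y-(-1)^{|x|}x\Delta(y)$. On expanding both sides, one sees that the last condition is equivalent to
\begin{equation}\label{bv}
\Phi_x(yz)=\Phi_x(y)z+(-1)^{(|x|-1)|y|}y\,\Phi_x(z).
\end{equation}

The operator $\hD:\D^r\to\D^{r-1}$ of the main result is zero for $r=0$. For $r\ge1$ and for $r=-p-1<0$ it is given, respectively, by
\begin{align}
\lambda\big(\hD(f)(a_{1,r-1})\,a_r\big)&=\sum_{i=1}^r(-1)^{i(r-1)}\lambda\big(f(a_{i,r}\otimes\nu a_{1,i-1})\big),\label{pos}\\
\hD(a_0\otimes a_{1,p})&=(-1)^{p+1}\sum_{i=1}^{p+1}(-1)^{ip}\,1\otimes a_{i,p}\otimes a_0\otimes\nu^{-1}a_{1,i-1}.\label{neg}
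\end{align}
Formula \eqref{pos} is the operator $\Delta^\nu$ of \cite{LZZ}, and the sum in \eqref{neg} is the twisted Connes operator $B^{\nu^{-1}}$.

\section{Frobenius algebras and a multiplicative complete resolution}\label{s2}

\subsection{The norm map}

Let $E=\operatorname{End}_k(A)$. For $a\in A$, define $L_a,a^\circ\in E$ by $L_a(c)=ac$ and $a^\circ(c)=ca$. Thus $(ab)^\circ=b^\circ a^\circ$, and $R=\{a^\circ\mid a\in A\}$ is a subalgebra isomorphic to $A^{\rm op}$. From now on, \emph{bimodule} means $R$-bimodule. For a bimodule $M$ put
\[
M^R=\{w\in M\mid a^\circ w=wa^\circ\text{ for all }a\in A\},\qquad
N(w)=\sum_i v_i^\circ\,w\,u_i^\circ .
\]
Note that $E^R=\{L_a\mid a\in A\}$. The map $N$ commutes with all bimodule homomorphisms. By \eqref{cas}, it takes values in $M^R$ and satisfies
\begin{equation}\label{norm}
N(wa^\circ)=N(\nu^{-1}(a)^\circ w).
\end{equation}
For $\psi\in E$ we have $N(\psi)(c)=\sum\psi(cu_i)v_i$, and hence
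\begin{equation}\label{trace}
\lambda\big(N(\psi)(c)\big)=\sum_i\lambda\big(v_i\,\nu\psi(cu_i)\big)=\tr(\nu\psi L_c).
\end{equation}

\begin{lem}\label{free}
The bimodule $E$ is free of rank one. For any free bimodule $M=R\otimes W\otimes R$, the map $N$ restricts to a bijection $R\otimes W\otimes1\to M^R$, and its kernel is spanned by the elements $wa^\circ-\nu^{-1}(a)^\circ w$.
\end{lem}

\begin{proof}
Define $e\in E$ by $e(c)=\lambda(c)1$. Then $(a^\circ eb^\circ)(c)=\lambda(cb)a$, so $e$ is a free generator of $E$. It suffices to prove the bijectivity for $M=E$, where it follows from $N(a^\circ e)=L_a$. The displayed elements lie in the kernel by \eqref{norm}, and together with $R\otimes W\otimes 1$ they span $M$.
\end{proof}

\subsection{The dg algebra $T$}

Let $I$ be the normalized Hochschild cochain algebra of $A$ with coefficients in $E$, where $A$ acts through $a\mapsto L_a$. Thus $I^n=\Hom(\bA^{\otimes n},E)$, and the product is the cup product. Writing $\phi(a_{1,n};c)$ for $\phi(a_{1,n})(c)$, we have
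\begin{align*}
(d\phi)(a_{1,n+1};c)={}&a_1\phi(a_{2,n+1};c)
+\sum_{i=1}^n(-1)^i\phi(a_{1,i-1}\otimes a_ia_{i+1}\otimes a_{i+2,n+1};c)\\
&+(-1)^{n+1}\phi(a_{1,n};a_{n+1}c).
\end{align*}
This is the bar complex computing $\operatorname{Ext}_A^\bullet(A,A)$, so $R\subset I$ is a quasi-isomorphism. Define $T$ to be the free product of graded $k$-algebras
\[
T=I*k[\ep]/(\ep^2),\qquad |\ep|=-1,\qquad d\ep=1 .
\]
The differential is well defined, because $d(\ep^2)=\ep-\ep=0$. Grade $T$ also by the number $n$ of occurrences of $\ep$. The part with $n=0$ is $I$. For $n\ge1$ it is
\[
I\ep I\ep\cdots\ep I\cong I\otimes\overline I^{\otimes n-1}\otimes I .
\]
By Lemma \ref{free}, $T$ is therefore a free bimodule in each degree, and so is $T\otimes_RT$.

Let $Q=R*k[\ep]/(\ep^2)\subset T$. We use the subcomplexes
\[
S=I+Q=I\oplus Q^{<0},\qquad IQ\cong I\otimes_RQ .
\]
One may think of $S$ as Nakayama's complete resolution, and of $T$ as the algebra it generates.

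\begin{lem}\label{qis}
The inclusions $S^R\subset(IQ)^R\subset T^R$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
Filter $S\subset IQ\subset T$ by the number of occurrences of $\ep$. The bottom piece is $I$ in all three cases. For $n\ge1$ the $n$-th quotients are, up to a shift, the tensor products of complexes
\[
R\otimes\overline R^{\otimes n-1}\otimes R\ \subset\
I\otimes\overline R^{\otimes n-1}\otimes R\ \subset\
I\otimes\overline I^{\otimes n-1}\otimes I .
\]
These inclusions are quasi-isomorphisms by the K\"unneth formula. All three complexes are bounded below and consist of finitely generated free bimodules, which are injective since $R\otimes R^{\rm op}$ is Frobenius. Hence the inclusions are homotopy equivalences, and remain so after applying $(-)^R$. The filtrations split as graded bimodules, so the lemma follows by induction on $n$ and passage to the union.
\end{proof}

Let $\sigma$ be the automorphism of the dg algebra $T$ given by $\sigma(\phi)(a_{1,n})=\nu^{-1}\phi(\nu a_{1,n})\nu$ and $\sigma(\ep)=\ep$. Then $\sigma(a^\circ)=\nu^{-1}(a)^\circ$. We let $\sigma$ act diagonally on $T\otimes_RT$. It commutes with $N$ by \eqref{cas}.

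\subsection{The double derivation}

Let $\mu:T\otimes_RT\to T$ be the multiplication. There is an isomorphism
\begin{equation}\label{II}
I^m\otimes_RI^n\cong\Hom(\bA^{\otimes m}\otimes A\otimes\bA^{\otimes n},E),\qquad
(\phi\otimes\psi)(\mathbf a\otimes c\otimes\mathbf b)=\phi(\mathbf a)L_c\psi(\mathbf b).
\end{equation}
To see that this map is bijective, we may assume $m=n=0$. As a left $R$-module, $E$ is free on the space $A^*$ of maps $A\to k1$, and the map is then the usual isomorphism $E\otimes A^*\cong\Hom(A\otimes A,A)$. Under \eqref{II}, $\mu$ is evaluation at $c=1$.

Define $h$ on $I$ as follows: $h(E)=0$, and for $\phi\in I^{m+n+1}$ the component of $h(\phi)$ in $I^m\otimes_RI^n$ is
\begin{equation}\label{hI}
\mathbf a\otimes c\otimes\mathbf b\longmapsto(-1)^m\phi(\mathbf a\otimes c\otimes\mathbf b).
\end{equation}
In a cup product, the argument $c$ belongs to one of the two factors. Hence
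\begin{equation}\label{der}
h(st)=h(s)t+(-1)^{|s|}s\,h(t),
\end{equation}
where $s$ multiplies the left tensor factor and $t$ the right one. Extend $h$ to $T$ by this rule and
\[
h(\ep)=\ep\otimes\ep .
\]
This is possible because $h(\ep^2)=\ep\otimes\ep^2-\ep^2\otimes\ep=0$. We obtain a bimodule map $h:T\to T\otimes_RT$ of degree $-1$ which commutes with $\sigma$.

\begin{lem}\label{h}
We have $\mu h=0$ and $(dh+hd)(t)=1\otimes t-t\otimes1$ for all $t\in T$.
\end{lem}

\begin{proof}
The derivation $\mu h$ vanishes on $I$ because cochains are normalized, and on $\ep$ because $\ep^2=0$.

Both sides of the second identity are derivations which commute with $d$. They agree on $\ep$. They agree on $\psi\in E$, because $h(d\psi)$ is the map $c\mapsto L_c\psi-\psi L_c$. It remains to see that $E$ and $dE$ generate $I$. For $\xi\in A^*$ and $\phi\in E$ with $\phi(1)=0$, we have $(\phi\,d\xi)(a;c)=\phi(a)\xi(c)$. Such elements span $I^1$, and $I^0$ and $I^1$ generate $I$.
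\end{proof}

For a cocycle $y\in T^R$, let $\mu_y:T\otimes_RT\to T$ be the bimodule map which inserts $y$:
\[
\mu_y(s\otimes t)=(-1)^{|y||s|}syt,\qquad\text{so that}\qquad d\mu_y=(-1)^{|y|}\mu_yd .
\]
For cocycles $x,y\in T^R$ put $x\circ y=\mu_yh(x)\in T^R$. Lemma \ref{h} gives
\begin{equation}\label{comm}
d(x\circ y)=(-1)^{|y|}\big(yx-(-1)^{|x||y|}xy\big).
\end{equation}
In particular, $H^\bullet(T^R)$ is graded commutative.

\subsection{Comparison with the complete complex}

Define a $\sigma$-equivariant map $\iota:\D\to T^R$ by
\[
\iota(f)(a_{1,r})=L_{f(a_{1,r})},\qquad
\iota(a_0\otimes a_{1,p})=N(a_0^\circ\,\ep\,a_p^\circ\,\ep\cdots\ep\,a_1^\circ\,\ep).
\]

\begin{prop}\label{iota}
The map $\iota$ is injective, commutes with the differentials up to a sign depending on the degree, and induces an isomorphism of graded algebras $(\HH^{\bullet}(A),\star)\cong H^\bullet(T^R)$.
\end{prop}

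\begin{proof}
By Lemma \ref{free}, $\iota$ is a bijection onto $S^R$. On cochains it is visibly a map of dg algebras. Let $\alpha=a_0\otimes a_{1,p}$. The differential deletes the letters $\ep$ in $\iota(\alpha)$ one at a time, with alternating signs. Using \eqref{norm} for the last one, we get $d\iota(\alpha)=(-1)^p\iota(\partial\alpha)$ if $p\ge1$. If $p=0$, we get $d\iota(a_0)=N(a_0^\circ)=\iota(\sum u_ia_0v_i)$. By Lemma \ref{qis}, $\iota$ is bijective on cohomology.

By \eqref{norm} we may also write
\[
\iota(\alpha)=N\big(\ep a_p^\circ\ep\cdots a_1^\circ\ep\,\nu(a_0)^\circ\big)
=\sum_iv_i^\circ\,\ep a_p^\circ\ep\cdots a_1^\circ\ep\,(u_i\nu(a_0))^\circ .
\]
This element commutes with $R$. So for $\beta=b_0\otimes b_{1,q}$ we have
\[
\iota(\alpha)\iota(\beta)=N\big(b_0^\circ\,\iota(\alpha)\,\ep b_q^\circ\ep\cdots b_1^\circ\ep\big)=\iota(\alpha\star\beta).
\]
Since both cohomology rings are graded commutative, only the products $f\star\alpha$ remain.

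Let $\ep$ act on $S$ from the right by $t\cdot\ep=t\ep$ on $Q$, and on $I$ by
\[
\phi\cdot\ep=\phi(1)^\circ\ep\quad(\phi\in E),\qquad
(\phi\cdot\ep)(b_{1,n-1};c)=\phi(b_{1,n-1}\otimes c;1)\quad(\phi\in I^n,\ n\ge1).
\]
These rules agree on $R$. The operator is left $R$-linear and has square zero. Moreover
\[
d(t\cdot\ep)=(dt)\cdot\ep+(-1)^{|t|}t .
\]
This is clear on $Q$. For $\phi\in E$, both sides send $c$ to $c\phi(1)$. For $\phi\in I^n$ with $n\geq1$, the last term of $(d\phi)(b_{1,n}\otimes c;1)$ is $(-1)^{n+1}\phi(b_{1,n};c)$, and the other terms make up $d(\phi\cdot\ep)(b_{1,n};c)$.

Thus $S$ is a right dg $Q$-module. The action $\pi:IQ\cong I\otimes_RQ\to S$ is a chain map of bimodules which is the identity on $S$. By Lemma \ref{qis}, each cocycle $w\in(IQ)^R$ is cohomologous to $\pi(w)$. So it suffices to show that $\pi$ sends
\[
\iota(f)\iota(\alpha)=N\big(\iota(f)\,\ep a_p^\circ\ep\cdots a_1^\circ\ep\,\nu(a_0)^\circ\big)
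\]
to $\iota(f\star\alpha)$, for $f\in\D^m$ with $m\geq0$. Let the letters act on $\iota(f)$ from left to right. After the $j$-th $\ep$, where $1\le j\le\min(m,p+1)$, we have reached the element
\[
(b_{1,m-j};c)\longmapsto f(b_{1,m-j}\otimes c\otimes a_{p-j+2,p})
\]
of $I^{m-j}$. If $m>p$, take $j=p+1$, multiply by $\nu(a_0)^\circ$ and apply $N$. The result lies in $I^R$, and its value at $(b_{1,m-p-1};1)$ is $(f\star\alpha)(b_{1,m-p-1})$. If $m\le p$, the $(m+1)$-st $\ep$ produces $f(a_{p-m+1,p})^\circ\ep$, and the remaining letters are simply appended. By \eqref{norm}, the result is again $\iota(f\star\alpha)$.
\end{proof}

\section{Rotation and the Nakayama automorphism}\label{s3}

By Lemma \ref{free}, all elements of $T^R$ and $(T\otimes_RT)^R$ are norms. Define the \emph{rotation} $\rho$ of $(T\otimes_RT)^R$ by
\[
\rho N(s\otimes t)=(-1)^{|s||t|}N(\sigma(t)\otimes s).
\]
The right hand side takes the same value on $sa^\circ\otimes t$ and $s\otimes a^\circ t$, by \eqref{norm}. It also takes the same value on $s\otimes ta^\circ$ and $\sigma(a^\circ)s\otimes t$. Hence $\rho$ is well defined, by Lemma \ref{free}. It commutes with $d$ and with $\sigma$.

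\begin{lem}\label{rot}
Let $x\in T^R$ and $w\in(T\otimes_RT)^R$, and let $y\in T^R$ be a cocycle fixed by $\sigma$. Then
\begin{enumerate}
\item $\rho(x\otimes1)=1\otimes x$ and $\rho(1\otimes x)=\sigma(x)\otimes1$;
\item $\mu\rho(yw)=\mu_y\rho(w)$ and $\mu\rho(wy)=(-1)^{|y||w|}\mu_y\rho(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x=N(t)$, then $x\otimes1=N(t\otimes1)$ and $1\otimes x=N(1\otimes t)$, which gives (1). If $w=N(s\otimes t)$, then $yw=N(ys\otimes t)$ and $wy=N(s\otimes ty)$. So $\mu\rho(yw)$, $\mu\rho(wy)$ and $\mu_y\rho(w)$ are all equal to $N(\sigma(t)ys)$ up to sign. The exponents of $-1$ are $(|y|+|s|)|t|$, $|s|(|t|+|y|)$ and $(|s|+|y|)|t|$, respectively. This gives (2).
\end{proof}

We now define
\[
\Delta=\mu\rho h:T^R\longrightarrow T^R .
\]
It commutes with $\sigma$. If $h(t)=\sum t'\otimes t''$, then
\begin{equation}\label{Delta}
\Delta N(t)=\sum(-1)^{|t'||t''|}N(\sigma(t'')t').
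\end{equation}
Lemmas \ref{h} and \ref{rot}(1) give
\begin{equation}\label{hom}
d\Delta+\Delta d=\sigma-\mathrm{id}.
\end{equation}

\begin{prop}\label{same}
We have $\Delta\iota=\iota\hD$ on $\D$.
\end{prop}

\begin{proof}
In degree $0$ both sides vanish.

Let $f\in\D^r$ with $r\ge1$, and choose $\phi\in I^r$ with $N(\phi)=\iota(f)$. Then $\Delta\iota(f)\in I^R$, and we must compute $\lambda(\Delta\iota(f)(a_{1,r-1};a_r))$. For $1\le i\le r$, let $\sum\phi'\otimes\phi''$ be the component of $h(\phi)$ in $I^{r-i}\otimes_RI^{i-1}$. By \eqref{Delta} and \eqref{trace}, it contributes $(-1)^{(r-i)(i-1)}$ times
\begin{align*}
\sum\tr\big(\phi''(\nu a_{1,i-1})\,\nu\,\phi'(a_{i,r-1})L_{a_r}\big)
&=\sum\tr\big(\nu\,\phi'(a_{i,r-1})L_{a_r}\phi''(\nu a_{1,i-1})\big)\\
&=(-1)^{r-i}\tr\big(\nu\,\phi(a_{i,r}\otimes\nu a_{1,i-1})\big)\\
&=(-1)^{r-i}\lambda\big(f(a_{i,r}\otimes\nu a_{1,i-1})\big).
\end{align*}
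Here we used the cyclicity of the trace, then \eqref{hI}, then \eqref{trace}. The total sign is $(-1)^{(r-i)i}=(-1)^{i(r-1)}$, as in \eqref{pos}.

Now let $t=a_0^\circ\ep a_p^\circ\ep\cdots a_1^\circ\ep$. Applying $h$ doubles one letter $\ep$ at a time:
\[
h(t)=\sum_{i=1}^{p+1}(-1)^{p+1-i}\,
(a_0^\circ\ep a_p^\circ\ep\cdots a_i^\circ\ep)\otimes(\ep a_{i-1}^\circ\ep\cdots a_1^\circ\ep).
\]
The two factors contain $p+2-i$ and $i$ letters $\ep$. By \eqref{Delta}, the $i$-th term contributes $\iota(1\otimes a_{i,p}\otimes a_0\otimes\nu^{-1}a_{1,i-1})$ to $\Delta N(t)$, with the sign $(-1)^{p+1-i+i(p+2-i)}=(-1)^{p+1+ip}$. This is \eqref{neg}.
\end{proof}

The hypothesis on $\nu$ is needed only for the next statement. We write $(T^R)^\sigma$ for the subalgebra fixed by $\sigma$.

\begin{prop}\label{inv}
Suppose that $\nu$ is semisimple. Then the inclusions and $\iota$ induce isomorphisms of graded algebras
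\[
\HH^{\bullet}_{(1)}(A)\cong\HH^{\bullet}(A)\cong H^\bullet(T^R)\cong H^\bullet((T^R)^\sigma).
\]
The maps $\hD$ and $\Delta$ induce operators on the two outer terms, and these operators correspond to each other.
\end{prop}

\begin{proof}
Let $C$ be $\D$ or $T^R$. After extension of scalars, $T$ is generated by eigenvectors of $\sigma$, so $\sigma$ becomes diagonalizable on $T$ and hence on $C$. Therefore $C=C^\sigma\oplus(\sigma-\mathrm{id})C$ as complexes, and $\sigma-\mathrm{id}$ is bijective on the second summand. By \eqref{hom} and Proposition \ref{iota}, $\sigma-\mathrm{id}$ is zero on $H^\bullet(C)$. So the second summand is acyclic, and the isomorphisms follow. By \eqref{hom}, $\Delta$ anticommutes with $d$ on $(T^R)^\sigma$. The last assertion now follows from Proposition \ref{same} and the injectivity of $\iota$.
\end{proof}

\section{The BV structure on the complete cohomology}\label{s4}

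\begin{theo}\label{thm}
Let $A$ be a finite dimensional Frobenius algebra whose Nakayama automorphism is semisimple, for instance diagonalizable. Then the operator $\hD$ given by \eqref{pos}, \eqref{neg} and $\hD|_{\D^0}=0$ makes
\[
(\HH^{\bullet}_{(1)}(A),\star)\cong(\HH^{\bullet}(A),\star)
\]
into a BV algebra. Both $\HH^{\ge0}(A)$ and $\HH^{\le0}(A)$ are BV subalgebras.
\end{theo}

For $s,t\in T^R$, not necessarily cocycles, we write $s\sim t$ if $s-t\in d(T^R)$. This relation is preserved by multiplication by cocycles of $T^R$.

\begin{lem}\label{key}
If $w\in(T\otimes_RT)^R$ and $y\in T^R$ are cocycles, then $\mu_y(w)\sim y\,\mu(w)$.
\end{lem}

\begin{proof}
Define a bimodule endomorphism $K$ of $T\otimes_RT$ by $K(s\otimes t)=h(s)t$. By Lemma \ref{h}, $(dK+Kd)(s\otimes t)=1\otimes st-s\otimes t$. Hence $dK(w)=1\otimes\mu(w)-w$. Now apply $\mu_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
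Every term of \eqref{neg} begins with $1$, and \eqref{pos} vanishes for $a_r=1$. Since $\overline1=0$ and $\hD|_{\D^0}=0$, it follows that $\hD^2=0$. The vanishing in degree $0$ also gives $\hD(1)=0$ and the assertion about subalgebras. By Proposition \ref{inv}, it remains to prove \eqref{bv} for $\Delta$, up to $\sim$. So let $x,y,z\in T^R$ be cocycles fixed by $\sigma$, of arbitrary degrees $m,n,l\in\mathbb Z$.

\smallskip
\emph{Step 1: a formula for $\Phi_x$.} By \eqref{der} and Lemma \ref{rot}(2),
\[
\Delta(xy)=(-1)^{n(m-1)}\mu_y\rho h(x)+(-1)^m\mu_x\rho h(y).
\]
We have $dh(x)=1\otimes x-x\otimes1$, and $\rho$ changes the sign of this element by Lemma \ref{rot}(1). So
\[
w_1=h(x)+\rho h(x)
\]
is a cocycle, and $\mu(w_1)=\Delta(x)$. Lemma \ref{key} gives $\mu_y\rho h(x)\sim y\Delta(x)-x\circ y$. The same holds with $x$ and $y$ interchanged. Since $(-1)^{n(m-1)}y\Delta(x)\sim\Delta(x)y$ by \eqref{comm}, we obtain
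\begin{equation}\label{Phi}
\Phi_x(y)\sim-(-1)^{n(m-1)}x\circ y-(-1)^m\,y\circ x .
\end{equation}

\emph{Step 2: the two Leibniz rules.} Applying $\mu_x$ to \eqref{der} gives
\begin{equation}\label{L1}
(yz)\circ x=(y\circ x)z+(-1)^{n(m-1)}y(z\circ x).
\end{equation}
For the other rule, put $J(s\otimes t)=(-1)^{l|s|}s\otimes zt$. Then $dJ=(-1)^lJd$, $\mu J=\mu_z$ and $\mu_yJ=\mu_{yz}$. Consider the element
\[
w_2=Jh(x)-(-1)^{l(m-1)}h(x)z-1\otimes(x\circ z)
\]
of $(T\otimes_RT)^R$. It is a cocycle, because Lemma \ref{h} and \eqref{comm} give
\begin{align*}
(-1)^ldw_2={}&\big(1\otimes zx-(-1)^{lm}x\otimes z\big)-(-1)^{lm}\big(1\otimes xz-x\otimes z\big)\\
&-1\otimes\big(zx-(-1)^{lm}xz\big)=0 .
\end{align*}
Moreover $\mu(w_2)=0$, since $\mu h=0$. Lemma \ref{key} gives $\mu_y(w_2)\sim0$, that is,
\begin{equation}\label{L2}
x\circ(yz)\sim(-1)^{l(m-1)}(x\circ y)z+y(x\circ z).
\end{equation}

Finally, apply \eqref{Phi} to the pair $x$, $yz$, and substitute \eqref{L1} and \eqref{L2}:
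\begin{align*}
\Phi_x(yz)\sim{}&\big(-(-1)^{n(m-1)}x\circ y-(-1)^my\circ x\big)z\\
&+(-1)^{n(m-1)}y\big(-(-1)^{l(m-1)}x\circ z-(-1)^mz\circ x\big)\\
\sim{}&\Phi_x(y)z+(-1)^{n(m-1)}y\,\Phi_x(z).
\end{align*}
This is \eqref{bv}.
\end{proof}

\begin{rem}
In the convention of \cite{ISU}, the bracket of this BV algebra is $-(-1)^{n(m-1)}\Phi_x(y)$. By \eqref{Phi}, it is represented in all degrees by
\[
x\circ y-(-1)^{(m-1)(n-1)}y\circ x .
\]
For cochains $f$ and $g$, formula \eqref{hI} shows that $\iota(f)\circ\iota(g)$ is the image under $\iota$ of Gerstenhaber's circle product. So in non-negative degrees the bracket is induced by Gerstenhaber's. Its agreement with Wang's bracket in the remaining degrees is an intermediate step in \cite{ISU}. That step is not part of Theorem \ref{thm}, and we neither use nor reprove it.
\end{rem}

\section{An example}\label{s5}

Let $\operatorname{char}k\ne2$ and $A=k[X]/(X^2)$, with $\lambda(1)=0$ and $\lambda(X)=1$. Then $\nu=\mathrm{id}$, and we may take $(u_i)=(1,X)$ and $(v_i)=(X,1)$. The basis $\overline X$ of $\bA$ identifies every $\D^r$ with $A$. The differential leaving degree $r$ is multiplication by $2X$ for odd $r$ and is zero for even $r$. All four formulas for $\star$ become the multiplication of $A$. Hence
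\[
\HH^{\bullet}(A)=k[\alpha,\alpha^{-1},\beta]/(\beta^2),
\]
where $\alpha$ is the class of $1\in\D^2$ and $\beta$ is the class of $X\in\D^1$. Formula \eqref{pos} for $n\ge0$ and formula \eqref{neg} for $n<0$ give the same answer, namely
\[
\hD(\alpha^n)=0,\qquad\hD(\alpha^n\beta)=(2n+1)\alpha^n\qquad(n\in\mathbb Z).
\]
Thus $\hD$ is the second order operator $(2\alpha\,\partial_\alpha+1)\partial_\beta$, in accordance with Theorem \ref{thm}.

\begin{thebibliography}{99}

\bibitem{CEG} W. Crawley-Boevey, P. Etingof and V. Ginzburg, \emph{Noncommutative geometry and quiver algebras}, Adv. Math. 209 (2007), 274--336.

\bibitem{Dri} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004), 643--691.

\bibitem{Ger} M. Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. (2) 78 (1963), 267--288.

\bibitem{GS1} V. Ginzburg and T. Schedler, \emph{Differential operators and BV structures in noncommutative geometry}, arXiv:0710.3392.

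\bibitem{GS2} V. Ginzburg and T. Schedler, with an appendix by B. Tsygan, \emph{Free products, cyclic homology, and the Gauss-Manin connection}, arXiv:0803.3655.

\bibitem{ISU} T. Itagaki, K. Sanada and S. Usui, \emph{A Batalin-Vilkovisky structure on the complete cohomology ring of a Frobenius algebra}, arXiv:1905.04887.

\bibitem{KK} N. Kowalzig and U. Kr\"ahmer, \emph{Batalin-Vilkovisky structures on Ext and Tor}, J. Reine Angew. Math. 697 (2014), 159--219.

\bibitem{LZZ} T. Lambre, G. Zhou and A. Zimmermann, \emph{The Hochschild cohomology ring of a Frobenius algebra with semisimple Nakayama automorphism is a Batalin-Vilkovisky algebra}, J. Algebra 446 (2016), 103--131.

\bibitem{Men} L. Menichi, \emph{Batalin-Vilkovisky algebras and cyclic cohomology of Hopf algebras}, $K$-Theory 32 (2004), 231--251.

\bibitem{Nak} T. Nakayama, \emph{On the complete cohomology theory of Frobenius algebras}, Osaka Math. J. 9 (1957), 165--187.

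\bibitem{NW} C. Negron and S. Witherspoon, \emph{An alternate approach to the Lie bracket on Hochschild cohomology}, Homology Homotopy Appl. 18 (2016), 265--285.

\bibitem{RW} M. Rivera and Z. Wang, \emph{Singular Hochschild cohomology and algebraic string operations}, arXiv:1703.03899.

\bibitem{San} K. Sanada, \emph{On the cohomology of Frobenius algebras}, J. Pure Appl. Algebra 80 (1992), 65--88.

\bibitem{Tra} T. Tradler, \emph{The Batalin-Vilkovisky algebra on Hochschild cohomology induced by infinity inner products}, Ann. Inst. Fourier 58 (2008), 2351--2379.

\bibitem{Vol} Y. Volkov, \emph{BV-differential on Hochschild cohomology of Frobenius algebras}, arXiv:1405.5155.

\bibitem{Wang} Z. Wang, \emph{Gerstenhaber algebra and Deligne's conjecture on Tate-Hochschild cohomology}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1801.07990.

\end{thebibliography}

\end{document}
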